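\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prob}{Problem}
\newtheorem{conj}{Conjecture}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ex}{ex}

\title{Clique covers of graphs with no induced $K_{s,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott, Seymour and Thomass\'{e} proved that the edges of an $n$-vertex graph with no induced $K_{t,t}$ can be covered by $O(n^{2-1/(2t)})$ cliques, leaving the correct exponent open. We show that $O(n^{2-1/t})$ cliques suffice. This matches the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n bound and is tight whenever that bound is. We also determine the exponent for graphs with no independent set of size four: in the worst case, they require $n^{4/3+o(1)}$ cliques. Both proofs average over common neighborhoods of small sets.
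\end{abstract}

\section{Introduction}
For a graph $G$, a \emph{clique cover} is a family of cliques such that every edge of $G$ lies in at least one of them. We write $\cc(G)$ for the smallest size of a clique cover, and $\alpha(G)$ for the independence number. A graph is \emph{induced $K_{s,t}$-free} if none of its induced subgraphs is isomorphic to $K_{s,t}$. Throughout, $s$ and $t$ are fixed, implicit constants may depend on them, and $n$ is large.

Erd\H{o}s, Goodman and P\'{o}sa~\cite{EGP} proved that $\cc(G)\le n^{2}/4$ for every $n$-vertex graph $G$, and balanced complete bipartite graphs show that this is sharp. Nguyen, Scott, Seymour and Thomass\'{e}~\cite{NSST} showed that excluding an induced $K_{s,t}$ saves a power of $n$, namely $\cc(G)=O(n^{2-1/(s+t)})$. If $G$ is also bipartite, then $\cc(G)$ is just the number of edges, and the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem~\cite{KST} gives a better exponent. This leaves the following problem.

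\begin{prob}[see~\cite{NSST}]\label{prob:main}
Let $t\ge s\ge 2$. Does every $n$-vertex induced $K_{s,t}$-free graph $G$ satisfy $\cc(G)=O(n^{2-1/t})$?
\end{prob}

The two smallest cases were treated in~\cite{NSST}, with the bounds $O(n^{3/2})$ for $K_{2,2}$ and $O(n^{3/2}\sqrt{\log n})$ for $K_{2,3}$. When the clique number is bounded, a positive answer follows from the bound $O(n^{2-1/s})$ on the number of edges due to Loh, Tait, Timmons and Zhou~\cite{LTTZ}. The difficulty in general is that cliques of all sizes have to be used efficiently. Our main result answers Problem~\ref{prob:main} for all $s$ and $t$, with a better exponent when $s<t$.

\begin{theorem}\label{thm:Kst}
For fixed integers $t\ge s\ge 2$, every $n$-vertex induced $K_{s,t}$-free graph $G$ satisfies
\begin{equation*}
\cc(G)=
\begin{cases}
O\big(n^{2-1/t}\big) & \text{if } t=s,\\
O\big(n^{2-1/s}(\log n)^{1/s}\big) & \text{if } t=s+1,\\
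O\big(n^{2-1/(t-1)}\big) & \text{if } t\ge s+2.
\end{cases}
\end{equation*}
\end{theorem}

For $s=t$, any improvement in the order of magnitude would also improve the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n theorem. In particular, the largest possible value of $\cc(G)$ is $\Theta(n^{5/3})$ for $K_{3,3}$, and it is $n^{5/3+o(1)}$ for $K_{3,4}$. For every $t$, there are induced $K_{t,t}$-free graphs with $\cc(G)\ge n^{2-1/(t-1)-o(1)}$. These lower bounds are explained in Section~\ref{sec:lower}.

The other class studied in~\cite{NSST} consists of the graphs with $\alpha(G)<t$, for which the upper bound $O(n^{2-1/(t-1)})$ was obtained. It was also shown there that a superlinear number of cliques may be needed already for $t=4$. We lower the exponent for every $t\ge 4$, and determine it for $t=4$.

\begin{theorem}\label{thm:alpha}
Fix an integer $t\ge 4$ and let $k:=\lceil (4t-7)/3\rceil$. Every $n$-vertex graph $G$ with $\alpha(G)<t$ satisfies $\cc(G)=O(n^{2-2/k}\log^{3}n)$. Moreover, the maximum of $\cc(G)$ over $n$-vertex graphs with $\alpha(G)\le 3$ is $n^{4/3+o(1)}$.
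\end{theorem}

Our starting point is an idea that Cheng and Xu~\cite{CX} used to hit all maximum independent sets. In an induced $K_{s,t}$-free graph, the common neighborhood of an independent $s$-set has independence number less than $t$, and sampling independent $s$-sets captures the vertices with many neighbors. We apply this idea to the edges that remain uncovered at each stage of a greedy covering.

\section{Proof of Theorem~\ref{thm:Kst}}
Let $R(t,m)$ be the least integer $R$ such that every graph on $R$ vertices has an independent set of size $t$ or a clique of size $m$. We need the bounds of Erd\H{o}s and Szekeres~\cite{ES} and of Ajtai, Koml\'{o}s and Szemer\'{e}di~\cite{AKS}: for $t,m\ge 2$,
\begin{equation}\label{eq:Ramsey}
R(t,m)\le m^{t-1}\qquad\text{and}\qquad R(t,m)=O_{t}\bigg(\frac{m^{t-1}}{(\log m)^{t-2}}\bigg).
\end{equation}

Let $G$ be an $n$-vertex induced $K_{s,t}$-free graph. Let $m\ge 2$ be an integer, and let $F$ be a spanning subgraph of $G$ such that every clique of $G$ contains fewer than $m$ edges of $F$. We write $N_{F}(v)$ and $d_{F}(v)$ for the neighborhood and degree of $v$ in $F$. Unless $F$ is mentioned, adjacency refers to $G$, and a vertex is not counted as its own non-neighbor.

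Put $R:=R(t,m)$, so that $R\ge t\ge s$. No set $N_{F}(v)$ contains a clique of size $m$, since adding $v$ would give a clique with at least $m$ edges of $F$. Hence any $R$ vertices of $N_{F}(v)$ contain an independent set of size $t$.

\begin{claim}\label{claim:common}
For every vertex $v$ and every independent set $S$ of size $s$, fewer than $R$ vertices of $N_{F}(v)$ are adjacent to all of $S$.
\end{claim}
\begin{poc}
Otherwise these vertices contain an independent set of size $t$, which together with $S$ induces $K_{s,t}$.
\end{poc}

By an \emph{independent $s$-tuple} we mean a sequence of $s$ distinct, pairwise non-adjacent vertices. The point of the next claim is that its constants do not depend on $m$. Let $C:=4(2s)^{s-1}$ and $c:=2^{-s}(2s)^{-\binom{s}{2}}$.

\begin{claim}\label{claim:many}
If $d_{F}(v)\ge CR$, then $N_{F}(v)$ contains at least $c\cdot d_{F}(v)^{s}$ independent $s$-tuples.
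\end{claim}
\begin{poc}
Consider any $U\subseteq N_{F}(v)$ with $|U|\ge 4R$, and call $u\in U$ \emph{good for $U$} if it has at least $|U|/(2s)$ non-neighbors in $U$. Suppose that $R$ vertices of $U$ are not good. They contain an independent set $S$ of size $s$, and the number of vertices of $U$ adjacent to all of $S$ is at least
\begin{equation*}
|U|-s-s\cdot\frac{|U|}{2s}\ge 2R-s\ge R.
\end{equation*}
This contradicts Claim~\ref{claim:common}. Thus at least $|U|/2$ vertices are good for $U$.

Now set $U_{0}:=N_{F}(v)$. For $i=1,\ldots,s$, choose a vertex $u_{i}$ that is good for $U_{i-1}$, and let $U_{i}$ be its set of non-neighbors in $U_{i-1}$. For $i\le s-1$ we have $|U_{i}|\ge d_{F}(v)/(2s)^{i}\ge 4R$, so the previous paragraph applies at every step. Each resulting sequence is an independent $s$-tuple, and the number of sequences is at least
\begin{equation*}
\prod_{i=0}^{s-1}\frac{d_{F}(v)}{2(2s)^{i}}=c\cdot d_{F}(v)^{s}.\qedhere
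\end{equation*}
\end{poc}

\begin{claim}\label{claim:edges}
We have $e(F)=O(R^{1/s}n^{2-1/s})$, where the implicit constant depends only on $s$.
\end{claim}
\begin{poc}
We may assume that $R\le n$. If an independent $s$-tuple $(u_{1},\ldots,u_{s})$ lies in $N_{F}(v)$, then $v$ belongs to $N_{F}(u_{1})$ and is adjacent to every $u_{i}$. By Claim~\ref{claim:common}, each tuple therefore lies in fewer than $R$ of the sets $N_{F}(v)$. Let $L:=\{v:d_{F}(v)\ge CR\}$. Claim~\ref{claim:many} gives $c\sum_{v\in L}d_{F}(v)^{s}\le Rn^{s}$. By H\"{o}lder's inequality,
\begin{equation*}
2e(F)\le CRn+n^{1-1/s}\bigg(\sum_{v\in L}d_{F}(v)^{s}\bigg)^{1/s}\le \big(C+c^{-1/s}\big)R^{1/s}n^{2-1/s}.\qedhere
\end{equation*}
\end{poc}

We now cover $G$ greedily. At each step, choose a clique containing as many uncovered edges as possible, and call this number the \emph{gain} of the step. Fix $j\ge 1$ and consider the steps whose gain lies in $[2^{j-1},2^{j})$. Just before the first of them, the graph $F$ of uncovered edges satisfies our assumption with $m=2^{j}$. There are at most $e(F)/2^{j-1}$ such steps, so Claim~\ref{claim: edges}'s bound yields
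\begin{equation}\label{eq:sum}
\cc(G)=O\bigg(\sum_{j\ge 1}2^{-j}\min\Big\{n^{2},\ R(t,2^{j})^{1/s}n^{2-1/s}\Big\}\bigg).
\end{equation}
If $t=s$, then by~\eqref{eq:Ramsey} the $j$th term is at most $2^{-j/t}n^{2-1/t}$, and the sum is $O(n^{2-1/t})$.

Suppose that $t>s$, and let $J:=\lceil(\log_{2}n)/(t-1)\rceil$. The terms with $j>J$ contribute at most $2^{-J}n^{2}\le n^{2-1/(t-1)}$. If $t\ge s+2$, then the first bound in~\eqref{eq:Ramsey} shows that the other terms contribute at most
\begin{equation*}
n^{2-1/s}\sum_{j=1}^{J}2^{j(t-1-s)/s}=O\big(n^{2-1/s}\cdot 2^{J(t-1-s)/s}\big)=O\big(n^{2-1/(t-1)}\big).
\end{equation*}
If $t=s+1$, then the second bound in~\eqref{eq:Ramsey} shows that they contribute
\begin{equation*}
O\bigg(n^{2-1/s}\sum_{j=1}^{J}j^{-(s-1)/s}\bigg)=O\big(n^{2-1/s}(\log n)^{1/s}\big).
\end{equation*}
This proves Theorem~\ref{thm:Kst}.

\section{Proof of Theorem~\ref{thm:alpha}}
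We prove the upper bound here; the matching lower bound for $t=4$ is given in Section~\ref{sec:lower}. It is convenient to work in the complement, so our task is to cover the non-edges of a $K_{t}$-free graph by independent sets.

The plan is as follows. In a graph of maximum degree $D$, all non-edges meeting a given independent set can be covered at a cost of about $D$, however large that set is. We then show that vertices of large degree force large independent sets.

Part (i) of the first lemma is due to Alon~\cite{Alon}, and part (ii) is a variant of his argument.

\begin{lemma}\label{lem:cover}
Let $H$ be a graph with at most $n$ vertices and maximum degree at most $D$, where $D\ge 1$.
\begin{enumerate}[(i)]
\item The non-edges of $H$ can be covered by $O(D^{2}\log n)$ independent sets.
\item For every independent set $I$, the non-edges with at least one end in $I$ can be covered by $O(D\log n)$ independent sets.
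\end{enumerate}
\end{lemma}
\begin{proof}
Put each vertex in a set $X$ independently with probability $q:=1/(4D)$, and let $X_{0}$ be the set of isolated vertices of $H[X]$. Fix a non-edge $uv$. With probability at least $1-2Dq=1/2$, neither $u$ nor $v$ has a neighbor in $X$, and this event is independent of $X\cap\{u,v\}$. So $X_{0}$ covers $uv$ with probability at least $q^{2}/2$.

Adding to $X_{0}$ all vertices of $I$ with no neighbor in $X$ gives another independent set. If $u\in I$, this set covers $uv$ with probability at least $q/2$. Both parts follow by independent repetition and a union bound.
\end{proof}

We also need a standard supersaturation estimate in the style of Moon and Moser~\cite{MM}.

\begin{lemma}\label{lem:super}
Let $a\ge 2$ be an integer and $m\ge 1$ a real number. Let $U$ be a random set of vertices of a graph $H$ such that $\alpha(H[U])\le m$ always holds. If $\mathbb{E}[|U|]\ge u\ge(2m)^{a-1}$, then the expected number of ordered $a$-cliques in $U$ is at least $u^{a}(2m)^{-\binom{a}{2}}$.
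\end{lemma}
\begin{proof}
Let $T_{j}$ be the expected number of ordered $j$-cliques in $U$, so $T_{0}=1$ and $T_{1}\ge u$. If an ordered $(j-1)$-clique $Q$ in $U$ has $x_{Q}$ common neighbors in $U$, then by Tur\'{a}n's theorem they span at least $x_{Q}^{2}/m-x_{Q}$ ordered edges. Summing over $Q$, taking expectations and using the Cauchy--Schwarz inequality, we get
\begin{equation*}
T_{j+1}\ge\frac{T_{j}^{2}}{mT_{j-1}}-T_{j}
\end{equation*}
whenever $T_{j-1}>0$. Thus the ratios $\rho_{j}:=T_{j}/T_{j-1}$ satisfy $\rho_{j+1}\ge\rho_{j}/(2m)$ as long as $\rho_{j}\ge 2m$. By induction, $\rho_{j}\ge u/(2m)^{j-1}$ for $1\le j\le a$. Multiplying these inequalities proves the lemma.
\end{proof}

Let $\gamma:=2/k$ and $a:=2t-3-k$. Since $t\ge 4$, we have $t-1\le k\le 2t-5$. Together with $3k\ge 4t-7$, this gives
\begin{equation}\label{eq:param}
2\le a\le t-2\qquad\text{and}\qquad a+1\le 2a-1\le k.
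\end{equation}
For $t=4$, the values are $k=3$, $a=2$ and $\gamma=2/3$.

The next lemma is the main step. It is proved by dependent random choice~\cite{FS}, which Sudakov~\cite{Sudakov} earlier applied to Ramsey--Tur\'{a}n problems.

\begin{lemma}\label{lem:RT}
Let $H$ be a $K_{t}$-free graph with at most $n$ vertices and maximum degree at most $D$, where $n^{1-\gamma/2}\le D\le n$. Let $B$ be a non-empty set of vertices of degree at least $D/2$, and put $\lambda:=Dn^{\gamma-2}/8$. Then $\alpha(H)\ge\lambda n$ or $\alpha(H[B])\ge\lambda|B|$.
\end{lemma}
\begin{proof}
Suppose that both inequalities fail. In particular, $\lambda n\ge\lambda|B|>1$. Write $h:=D/n$ and $M:=2\lambda n=hn^{\gamma}/4$.

By~\eqref{eq:Ramsey}, for $r\ge 2$ and real $x>1$, a $K_{r}$-free graph with independence number less than $x$ has at most $(2x)^{r-1}$ vertices. The common neighborhood of a $j$-clique of $H$ is $K_{t-j}$-free. This has two consequences.
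\begin{enumerate}[(a)]
\item For $1\le j\le t-2$, every $j$-clique has at most $M^{t-1-j}$ common neighbors.
\item For every $a$-clique, the proportion of vertices of $B$ adjacent to all of it is at most
\begin{equation*}
\frac{(2\lambda|B|)^{t-1-a}}{|B|}\le 2\lambda M^{t-2-a}=\frac{M^{t-1-a}}{n}.
\end{equation*}
\end{enumerate}

Choose $b_{1},\ldots,b_{a}\in B$ independently and uniformly at random, and let $U$ be their common neighborhood. We estimate the expected number $T$ of ordered $a$-cliques in $U$ in two ways.

Since $\sum_{v}|N_{H}(v)\cap B|\ge D|B|/2$, convexity gives $\mathbb{E}[|U|]\ge u:=n(h/2)^{a}$. By $h\ge n^{-\gamma/2}$ and~\eqref{eq:param},
\begin{equation*}
\frac{u}{M^{a-1}}=2^{a-2}hn^{1-\gamma(a-1)}\ge n^{1-(2a-1)/k}\ge 1.
\end{equation*}
Lemma~\ref{lem:super}, with $m=\lambda n$, now shows that
\begin{equation}\label{eq:lowerT}
T\ge n^{a}(h/2)^{a^{2}}M^{-\binom{a}{2}}.
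\end{equation}

For an upper bound, reveal $b_{1}$ and build an ordered $a$-clique in $N_{H}(b_{1})$ one vertex at a time. There are at most $D$ choices for the first vertex. For $1\le j\le a-1$, the first $j$ vertices form a $(j+1)$-clique with $b_{1}$, so (a) leaves at most $M^{t-2-j}$ choices for the next. Applying (b) to each of $b_{2},\ldots,b_{a}$, we obtain
\begin{equation}\label{eq:upperT}
T\le hn\cdot M^{(a-1)(t-2)-\binom{a}{2}}\bigg(\frac{M^{t-1-a}}{n}\bigg)^{a-1}=hn\cdot M^{-\binom{a}{2}}\bigg(\frac{M^{k}}{n}\bigg)^{a-1}.
\end{equation}

Comparing~\eqref{eq:lowerT} with~\eqref{eq:upperT} gives $(n^{2}h^{a+1})^{a-1}\le 2^{a^{2}}M^{k(a-1)}$. As $a^{2}/(a-1)\le 2a$, it follows that
\begin{equation*}
n^{2}h^{a+1}\le 4^{a}M^{k}=4^{a-k}h^{k}n^{2}.
\end{equation*}
This is impossible because $h\le 1$ and $k\ge a+1$.
\end{proof}

Now start with $H=\overline{G}$ and $D=n$. We delete vertices from $H$ while maintaining two properties: $H$ has maximum degree at most $D$, and every non-edge of $\overline{G}$ with a deleted end has been covered.

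As long as $D\ge n^{1-\gamma/2}$, let $B$ be the set of vertices whose current degree exceeds $D/2$. If $B$ is empty, replace $D$ by $D/2$. Otherwise, Lemma~\ref{lem:RT} provides an independent set $I$ such that either $|I|\ge\lambda n$, or $I\subseteq B$ and $|I|\ge\lambda|B|$. Cover the non-edges of $H$ meeting $I$ by Lemma~\ref{lem:cover}(ii), and delete $I$.

For a fixed value of $D$, there are at most $1/\lambda$ deletions of the first kind. While $D$ is fixed, the set $B$ only loses vertices, and each deletion of the second kind multiplies its size by at most $1-\lambda$. So there are $O(\lambda^{-1}\log n)$ deletions in all, and the number of independent sets used for this value of $D$ is
\begin{equation*}
O\big(\lambda^{-1}D\log^{2}n\big)=O\big(n^{2-\gamma}\log^{2}n\big).
\end{equation*}
Only $O(\log n)$ values of $D$ occur. Once $D<n^{1-\gamma/2}$, Lemma~\ref{lem:cover}(i) covers the remaining non-edges with $O(n^{2-\gamma}\log n)$ independent sets. Hence $\cc(G)=O(n^{2-\gamma}\log^{3}n)$, as required.

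\section{Some remarks}
\subsection{Lower bounds}\label{sec:lower}
For every fixed $r\ge 3$, we have $R(r,m)=m^{r-1-o(1)}$. The lower bound is due to Erd\H{o}s~\cite{Erdos} for $r=3$, to Mattheus and Verstra\"{e}te~\cite{MV} for $r=4$, and to Brada\v{c}~\cite{Bradac} for $r\ge 5$. Thus there is an $n$-vertex graph $G_{r}(n)$ with independence number less than $r$ and clique number at most $n^{1/(r-1)+o(1)}$. For $r=2$ we take the complete graph. Three simple constructions now show how close our bounds are to the truth.

\begin{enumerate}[(1)]
\item Let $\ex(n,K_{s,t})$ be the maximum number of edges in an $n$-vertex graph with no $K_{s,t}$ subgraph. An extremal graph has a spanning bipartite subgraph $G$ with $\cc(G)=e(G)\ge\ex(n,K_{s,t})/2$. Since $\ex(n,K_{3,3})=\Theta(n^{5/3})$ by Brown's construction~\cite{Brown}, Theorem~\ref{thm:Kst} has the right order for $K_{3,3}$ and the right exponent for $K_{3,4}$.

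\item Join every vertex of $G_{s}(\lfloor n/2\rfloor)$ to every vertex of an independent set $I$ of size $\lceil n/2\rceil$. All independent sets of size at least $s$ lie in $I$, so the resulting graph $G$ is induced $K_{s,t}$-free for all $t\ge s$. A clique has at most one vertex in $I$. Counting the edges incident with $I$ gives $\cc(G)\ge n^{2-1/(s-1)-o(1)}$.

\item As in~\cite{NSST}, a Ramsey graph itself needs many cliques. By Tur\'{a}n's theorem, $G_{t}(n)$ has $\Omega(n^{2})$ edges, while each clique contains at most $n^{2/(t-1)+o(1)}$ of them. Hence $\cc(G_{t}(n))\ge n^{2-2/(t-1)-o(1)}$. The case $t=4$ completes the proof of Theorem~\ref{thm:alpha}.
\end{enumerate}

For $K_{t,t}$ with $t\ge 4$, the exponent therefore lies between $2-\frac{1}{t-1}$ and $2-\frac{1}{t}$. We do not close this gap, but by (1) the upper value is correct if $\ex(n,K_{t,t})=n^{2-1/t-o(1)}$.

\subsection{More on the proofs}
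Greedily removing cliques that cover many new edges is also the approach of~\cite{NSST}, and the double counting in Claim~\ref{claim:edges} follows~\cite{KST,LTTZ}. Claim~\ref{claim:many} is close in spirit to the local sparsity conditions used by Fox, Nenadov and Pham~\cite{FNP} and by Nguyen and Oum~\cite{NO}. Its role here is to supply a constant proportion of independent $s$-tuples. The absence of large cliques alone gives only the proportion $(2m)^{-\binom{s}{2}}$ from Lemma~\ref{lem:super}, which is too small for the summation in~\eqref{eq:sum}.

When $t$ is much larger than $s$, one can do better by applying Theorem~\ref{thm:alpha} inside common neighborhoods.

\begin{theorem}\label{thm:unbalanced}
For fixed integers $s\ge 2$ and $t>3s$, every $n$-vertex induced $K_{s,t}$-free graph $G$ satisfies $\cc(G)=O(n^{2-3/(2t+3s)})$.
\end{theorem}
\begin{proof}
Let $k$ and $\gamma=2/k$ be as above, and define $\sigma$ by $1/\sigma=2t/3+s-1/2$. Since $t>3s$ and $k\le(4t-5)/3$, we have
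\begin{equation}\label{eq:sigma}
2s\sigma<1\qquad\text{and}\qquad\gamma(1-s\sigma)>\sigma.
\end{equation}
We show that if a spanning subgraph $F$ has $pn^{2}$ edges, where $p\ge n^{-\sigma}$, then some clique of $G$ contains at least $m:=pn^{\sigma}$ edges of $F$. Greedy covering then uses $O(n^{2-\sigma}\log n)$ cliques, which proves the theorem. Suppose that there is no such clique. Then every clique inside a set $N_{F}(v)$ has size less than $m$.

\begin{claim}\label{claim:select}
Let $B\subseteq V(G)$ have size $\Omega(n^{1-s\sigma})$. If sets $X_{v}\subseteq N_{F}(v)\cap B$, for $v\in V(G)$, satisfy $\sum_{v}|X_{v}|=\Omega(pn|B|)$, then some independent $s$-set is contained in $X_{v}$ for $\Omega(n^{1-s\sigma})$ vertices $v$.
\end{claim}
\begin{poc}
Write $\sum_{v}|X_{v}|=qn|B|$. Choose $v_{1},\ldots,v_{s}\in V(G)$ independently and uniformly, and let $U:=X_{v_{1}}\cap\cdots\cap X_{v_{s}}$. By convexity, $\mathbb{E}[|U|]\ge q^{s}|B|$. Also, $q^{s}|B|/(2m)^{s-1}=\Omega(n^{1-2s\sigma})$ tends to infinity. Lemma~\ref{lem:super}, applied to $\overline{G}$, shows that the expected number of independent $s$-tuples in $U$ is at least $(q^{s}|B|)^{s}(2m)^{-\binom{s}{2}}$.

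If each independent $s$-set lies in at most $\ell$ of the sets $X_{v}$, then this expectation is at most $|B|^{s}(\ell/n)^{s}$. Hence $\ell\ge nq^{s}(2m)^{-(s-1)/2}=\Omega(n^{1-s\sigma})$.
\end{poc}

First apply the claim to the ground set $V(G)$, with $X_{v}=N_{F}(v)$ if $d_{F}(v)\ge pn$ and $X_{v}=\emptyset$ otherwise. This yields a set $B$ of $\Omega(n^{1-s\sigma})$ vertices, each of degree at least $pn$ in $F$, inside the common neighborhood of an independent $s$-set. In particular, $\alpha(G[B])<t$.

Next we define new sets $X_{v}\subseteq B$. If $|N_{F}(v)\cap B|<p|B|/2$, let $X_{v}:=\emptyset$. Otherwise start with $X_{v}=N_{F}(v)\cap B$. While some $x\in X_{v}$ has at least $|X_{v}|/(4s)$ non-neighbors in $X_{v}$, replace $X_{v}$ by the set of these non-neighbors. Each replacement lowers the independence number, so there are fewer than $t$ of them. Consequently, $\sum_{v}|X_{v}|\ge(4s)^{-t}pn|B|/2$. Moreover, every non-empty $X_{v}$ has size $\Omega(p|B|)$, which tends to infinity by~\eqref{eq:sigma}.

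Claim~\ref{claim:select} now gives an independent $s$-set $S$ for which $A:=\{v:S\subseteq X_{v}\}$ has size $\Omega(n^{1-s\sigma})$. Let $Y$ be the common neighborhood of $S$ in $G$. Then $\alpha(G[Y])<t$ and $A\subseteq Y$. For every $v\in A$,
\begin{equation*}
|X_{v}\cap Y|\ge|X_{v}|-s-\frac{|X_{v}|}{4}=\Omega(p|B|).
\end{equation*}
So $\Omega(p|A||B|)$ ordered pairs in $A\times(B\cap Y)$ form edges of $F$.

Let $N:=\min\{|A|,|B|\}$. Split $A$ into at most $2|A|/N$ parts and $B\cap Y$ into at most $2|B|/N$ parts, all of size at most $N$. The union of some part of $A$ and some part of $B\cap Y$ spans $\Omega(pN^{2})$ edges of $F$. This union lies in $Y$, so by Theorem~\ref{thm:alpha} its edges can be covered by $O(N^{2-\gamma}\log^{3}n)$ cliques. One of them contains $\Omega(pN^{\gamma}/\log^{3}n)$ edges of $F$. By~\eqref{eq:sigma}, this exceeds $pn^{\sigma}$, a contradiction.
\end{proof}

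\subsection{Larger independence numbers}
For $t\ge 5$, Theorem~\ref{thm:alpha} does not match construction (3) of Section~\ref{sec:lower}. We expect the construction to give the correct exponent.

\begin{conj}
For fixed $t\ge 5$, every $n$-vertex graph $G$ with $\alpha(G)<t$ satisfies $\cc(G)\le n^{2-2/(t-1)+o(1)}$.
\end{conj}

The deletion argument in the proof of Theorem~\ref{thm:alpha} works for any $0<\gamma<1$. It would therefore be enough to prove Lemma~\ref{lem:RT}, for large $n$, with any fixed positive $\gamma<2/(t-1)$.

\end{document}
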